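\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Global Abelianization of Infinitely Many\\ First Class Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every regular infinite set of first class constraints on a Hilbert phase space is equivalent, around the entire constraint surface, to an abelian set with canonically conjugate gauge functions. No variable is added, and nothing is assumed about the structure functions or the topology of the gauge orbits. When the reduced phase space exists, a single canonical transformation separates the physical variables from the gauge variables. For the Gauss law of Yang--Mills theory this holds on the whole phase space of irreducible connections, in spite of the Gribov ambiguity. For finitely many constraints whose orbits form a fibre bundle, conjugate gauge functions exist exactly when the orbits are not compact.
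\end{abstract}

\section{Introduction}
The gauge freedom of a Hamiltonian system is encoded in its first class constraints \cite{Dirac}, which obey
\begin{equation}
\{\phi_i,\phi_j\}=C_{ij}^k\,\phi_k .\label{alg}
\end{equation}
The structure functions $C_{ij}^k$ change when the constraints are recombined by an invertible matrix, and to abelianize the constraints is to make them vanish identically. There are two familiar reasons for doing so. In Dirac quantization the structure functions have to be ordered to the left of the constraints. In the BRST formalism they produce the higher terms of the ghost expansion of the charge \cite{HT}.

Near a regular point, abelianization is always possible. One may solve the constraints for some of the momenta \cite{HT,GNR} or integrate linear equations for the recombining matrix \cite{GKP}, and the abelian constraints can then be taken as canonical momenta \cite{Shan}. One may also start from gauge functions, in a region where their Faddeev--Popov matrix is invertible \cite{Bar,Dit}. In reference \cite{Loran}, Loran projects each constraint to the surface of the others. He obtains abelian constraints together with conjugate gauge functions, and presents the result as global. However, the conjugate functions come from the Cauchy--Kowalevski theorem, which is local, and the global statement is false in general; an example is given at the end of section 2. In reference \cite{Loran2} he discusses topological obstructions for finite sets of constraints and leaves aside infinite sets, such as that of Yang--Mills theory. There the absence of a global gauge fixing \cite{Gribov,Singer} might suggest a further obstruction.

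In section 2 we show that for infinite sets there is no obstruction at all: both conclusions of \cite{Loran} hold around the entire constraint surface. The main step is to construct gauge functions whose Faddeev--Popov operator is invertible everywhere. Eells and Elworthy proved that a separable infinite dimensional Hilbert manifold is diffeomorphic to an open subset of Hilbert space \cite{EE}, which provides such functions on a single gauge orbit. We use their idea of exhausting the manifold by tubes built from a Fredholm map, and carry it out for all orbits at once, even when the orbit space is not a manifold. We then treat Yang--Mills theory and finite sets of constraints. Section 3 summarizes the results and their limits.

\section{The Method of Abelianization}
All maps are smooth unless stated otherwise. Manifolds are separable, metrizable and modelled on real Hilbert spaces of finite or infinite dimension. We put $H=\ell^2$. Besides the calculus on such manifolds \cite{Lang}, we use four standard facts.
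\begin{itemize}
\item[(F1)] Smooth partitions of unity exist. In particular, if $a<c$ with $a$ upper and $c$ lower semicontinuous, there is a smooth function strictly between them.
\item[(F2)] Every manifold embeds in $H$ as a closed submanifold \cite{Eells}.
\item[(F3)] A map which is a local diffeomorphism at the points of a set, and maps that set homeomorphically onto its image, is an open embedding of a neighborhood of the set.
\item[(F4)] Any two Hilbert bundles of infinite rank over a manifold are isomorphic. An isomorphism given near a closed set agrees, near that set, with a global one. This follows from Kuiper's theorem that $GL(H)$ is contractible \cite{Kuiper}.
\end{itemize}

The phase space is a manifold $M$ with a closed two-form $\omega$ that identifies $TM$ with $T^*M$. Constraints are called regular and first class if they define a closed submanifold $C$ such that the symplectic orthogonal $E$ of $TC$ lies in $TC$. The bundle $E$ is the kernel of the restriction $\omega_C$ of $\omega$ to $C$. It is integrable, and its leaves are the gauge orbits. Its rank $k$ is the number of independent constraints. Only $C$ enters this definition, so the original constraints may be reducible.

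Let $V=\R^k$ if $k$ is finite and $V=H$ otherwise. A {\it canonical system} on an open set $U\supset C$ is a pair of maps $\Phi,\Omega:U\to V$ such that $C=\Phi^{-1}(0)$ and the functions $\Phi_a=\langle\Phi,a\rangle$, $\Omega_a=\langle\Omega,a\rangle$ satisfy
\begin{equation}
\{\Phi_a,\Phi_b\}=0,\qquad \{\Omega_a,\Phi_b\}=\langle a,b\rangle,\qquad \{\Omega_a,\Omega_b\}=0\label{can}
\end{equation}
identically on $U$, for all $a,b\in V$.

For any manifold $X$ and subbundle $E\subset TX$, we write $d_E$ for the differential restricted to $E$. We call $\theta:X\to V$ {\it admissible} if $d_E\theta:E_x\to V$ is invertible at every point $x$. For $X=C$, this is invertibility of the Faddeev--Popov operator of $\theta$. The first lemma is a form of the known abelianization by gauge functions \cite{Bar,Dit}, proved in the way one proves the uniqueness of coisotropic embeddings \cite{Gotay}.

\st{Lemma 1.} A canonical system exists if and only if there is an admissible map $\theta:C\to V$. Given $\theta$, a neighborhood of $C$ in $M$ can be identified with a neighborhood of $C\times0$ in $C\times V$ so that
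\begin{equation}
\omega=\omega_C+\langle d\Omega\wedge d\Phi\rangle,\qquad \Omega(x,t)=\theta(x),\qquad\Phi(x,t)=t.\label{model}
\end{equation}
\pf Given a canonical system, $\Phi$ is a submersion, so the Hamiltonian vectors of the $\Phi_a$ make up $E$. By Eq.(\ref{can}), $d\Omega$ sends the vector of $\Phi_a$ to $a$. Hence $\Omega|_C$ is admissible.

Conversely, extend $\theta$ to a neighborhood of $C$ and put $Y_a=(d_E\theta)^{-1}a$. Along $C$, define vectors $\nu_0a$ and a skew operator $\kappa$ on $V$ by
\[
\omega(v,\nu_0a)=\langle d\theta\,v,a\rangle\quad(v\in TM),\qquad
\omega(\nu_0a,\nu_0b)=\langle\kappa a,b\rangle .
\]
The vectors $\nu a=\nu_0a-\frac12Y_{\kappa a}$ satisfy $\omega(\nu a,\nu b)=0$, and $\omega(v,\nu a)=\langle d\theta\,v,a\rangle$ for $v\in TC$. In particular $\nu$ identifies $V$ with a complement of $TC$. Choose a tubular neighborhood with normal derivative $\nu$. In it the two sides of Eq.(\ref{model}) are closed forms that agree on $TM|_C$. By the relative Darboux theorem, which holds for Banach manifolds \cite{Wei}, they are related near $C$ by a diffeomorphism fixing $C$ pointwise. For the form (\ref{model}), the Hamiltonian vectors of $\Phi_a$ and $\Omega_a$ are $(Y_a,0)$ and $(0,-a)$. This gives Eq.(\ref{can}).\eop

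It remains to find admissible maps. In lemmas 2, 3, 6 and 7, $X$ is a manifold and $E\subset TX$ is an integrable subbundle of infinite rank. We fix a closed embedding $z:X\to H$ and use it to measure lengths and distances, so that $X$ is complete. The next lemma is the construction of Elworthy and Tromba \cite{ET}, applied along $E$.

\st{Lemma 2.} There is a map $f:X\to H$ such that, at each point, $d_Ef$ is the sum of an invertible operator and an operator of finite rank.
\pf By (F4) there is a trivialization $\tau_x:E_x\to H$. Near each point, a suitable map $g$, linear in a chart, satisfies $\|d_Eg\,\tau^{-1}-1\|<1/2$. Glue such maps $g_j$ by a partition of unity, $f=\sum\psi_jg_j$. In
\[
d_Ef=\sum\psi_j\,d_Eg_j+\sum g_j\,d_E\psi_j
\]
the first sum is invertible and the second has finite rank.\eop

Let $H^n$ be the space of sequences in $H$ whose first $n$ entries vanish, and let $f_n$ be the projection of $f$ to $H^n$. The {\it segment} of a point $(x,y)$ in a product $P\times H^n$ is the set of points $(x,ty)$, $0\le t\le1$. A set is {\it star-shaped} if it contains the segment of each of its points.

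\st{Lemma 3.} For $f$ as in lemma 2 and $n\geq1$, there are a submanifold $X_n\subset X$, a subbundle $E_n\subset TX_n$ of rank $n$, and sets $K_n\subset L_n\subset D_n\subset X$ with the following properties.
\begin{itemize}
\item[a)] $D_n$ is open, and is identified by a diffeomorphism with a star-shaped open neighborhood of $X_n\times0$ in $X_n\times H^n$. Here $X_n$ becomes $X_n\times0$ and $E$ becomes $E_n\times H^n$.
\item[b)] $K_n$ and $L_n$ are closed in $X$ and increase with $n$. The interiors of the $K_n$ cover $X$. The set $L_n$ is also closed in $X_n\times H^n$, and $|y|\le1/2$ on it.
\item[c)] The segments of the points of $K_n$, whether taken in $D_n$ or in $D_{n+1}$, lie in a closed set $K_n'$ contained in the interior of $L_n$.
\item[d)] If $f$ is admissible, then $X_n=f_n^{-1}(0)$.
\end{itemize}
\pf Put
\[
\sigma_n(x)=\inf\{\,|(d_Ef)_x^*\,\xi|:\ \xi\in H^n,\ |\xi|=1\}.
\]
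This is continuous in $x$ and nondecreasing in $n$. At each point it is positive for large $n$. Otherwise there would be unit vectors $\xi_n\in H^n$ with $(d_Ef)^*\xi_n\to0$. Since they tend weakly to zero, this is impossible for an invertible operator plus one of finite rank.

On the open set $\{\sigma_n>0\}$, the operator $d_Ef_n$ maps onto $H^n$. Its kernel has dimension $n$, because $d_Ef$ has index zero. Let $J_n:H^n\to E$ be its right inverse with image orthogonal to the kernel. It is smooth and $\|J_n\|=1/\sigma_n$. Define
\[
X_n=\{\sigma_n>0,\ f_n=0\},\qquad E_n=\ker d_Ef_n=E\cap TX_n .
\]
For $(x,y)\in X_n\times H^n$, follow the vector field $J_ny$ from $x$ for unit time. This is possible on a star-shaped open neighborhood of $X_n\times0$, and at the end point $f_n=y$. Conversely, let $D_n$ be the open set of points $x'$ from which the field $-J_ny$, with $y=f_n(x')$, can be followed for unit time. The two constructions are smooth and inverse to each other. The fields $J_ny$ lie in the integrable bundle $E$. So their flows preserve $E$, and a variation of $y$ moves the end point along $E$. This proves a). If $f$ is admissible, then $\sigma_n>0$ everywhere, which gives d).

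Let $r_n(x)$ be the largest $r\in[0,1]$ such that $\sigma_n\ge r$ and $r\|d_Ef\|\le1$ on the open ball of radius $r$ about $x$. This function is 1-Lipschitz, nondecreasing in $n$, and positive exactly where $\sigma_n$ is. Define
\[
K_n=\Big\{r_n\ge\frac1n,\ |f_n|\le\frac{r_n^4}8\Big\},\qquad
L_n=\Big\{r_n\ge\frac1{2n},\ |f_n|\le\frac{r_n^2}2\Big\}.
\]
These sets are closed and increasing. Since $f_n(x)\to0$ and $r_n(x)$ is eventually bounded below, every $x$ is interior to some $K_n$.

Take $x\in L_n$, $r=r_n(x)$ and $m\in\{n,n+1\}$. Consider the integral curve of $-J_my$ starting at $x$, with $y=f_m(x)$. Inside the ball of radius $r$ its speed is at most $|f_n(x)|/r\le r/2$. By completeness it exists for unit time, so $x\in D_m$. The curve is the segment of $x$, and along it
\begin{equation}
r_n\ge r-\frac{|f_n(x)|}{r},\qquad |f_n|\le|f_n(x)|+\frac{|f_n(x)|}{r^2}.\label{est}
\end{equation}
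For $x\in K_n$ this gives $r_n\ge7r/8$ and $|f_n|\le r^2/4\le r_n^2/3$. Thus c) holds with $K_n'=\{r_n\ge7/(8n),\ |f_n|\le r_n^2/3\}$.

Finally, let $(x,y)\in X_n\times H^n$ be a limit of points of $L_n$. By Eq.(\ref{est}) their segments lie in the closed set $\{r_n\ge1/(4n)\}$. By continuous dependence, the integral curve of $J_ny$ from $x$ lies in this set at all times $t\le1$ at which it exists. Its speed is at most $4n|y|$, so by completeness it exists up to $t=1$. Hence $(x,y)$ lies in $D_n$, and therefore in $L_n$.\eop

The next two lemmas allow us to pass from one tube $D_n$ to the next.

\st{Lemma 4.} Let $P$ be a manifold, $E'\subset TP$ a subbundle of finite rank $d$, and $A\subset P$ a closed set. Suppose $g:P\to H$ has $d_{E'}g$ injective at the points of $A$. Then there is $g':P\to H$, equal to $g$ near $A$, with $d_{E'}g'$ injective everywhere.
\pf The points where $d_{E'}g$ is not injective form a closed set. Let $N$ be an open neighborhood of it with $\bar N\cap A=\emptyset$. Since $d$ is finite, $P$ has a countable, locally finite cover by open sets $U_j$ so small that:
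\begin{itemize}
\item[1)] $U_j$ does not meet both $\bar N$ and $A$;
\item[2)] there is $u_j:U_j\to\R^d$ with $|du_j\,v|>|dg\,v|$ for all nonzero $v\in E'|_{U_j}$;
\item[3)] either $U_j\subset N$, and we put $m_j=0$, or there is an integer $m_j$ such that the first $m_j$ components of $g$ have injective differential on $E'|_{U_j}$.
\end{itemize}
Choose functions $\psi_j$ supported in $U_j$ such that the interiors of the sets $\{\psi_j=1\}$ cover $P$. Choose pairwise disjoint blocks of $d$ coordinates of $H$, with the $j$-th block lying beyond the first $m_j$ coordinates. Let $\iota_j:\R^d\to H$ be the inclusion of that block, and put
\[
g'=g+\sum_{U_j\cap\bar N\ne\emptyset}\psi_j\,\iota_ju_j .
\]
By 1), $g'=g$ near $A$. Near a point of $\bar N$, some $\psi_j$ in the sum equals one. The $j$-th block of $dg'\,v$ then has norm at least $|du_jv|-|dg\,v|>0$. At a point outside $\bar N$, all sets $U_j$ containing the point are of the second kind in 3). Let $m$ be the least of their $m_j$. The first $m$ components of $g'$ and $g$ agree near the point, so $d_{E'}g'$ is injective there too.\eop

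\st{Lemma 5.} Let $P$ and $E'$ be as in lemma 4, and give $P\times H^n$ the subbundle $E'\times H^n$. Let $S\subset P\times H^n$ be closed and star-shaped, with $|y|\le1$ on $S$. If $\theta$ is admissible near $S$, there is an admissible map on all of $P\times H^n$ that equals $\theta$ on $S$.
\pf Using a cutoff function, we may assume that $\theta$ is defined everywhere. Put
\[
g(x)=\theta(x,0),\qquad b(x)=\partial_y\theta(x,0),\qquad A=\{x:(x,0)\in S\}.
\]
Then $S\subset A\times H^n$. Take $g'$ from lemma 4. Near $A$, the component of $b$ orthogonal to $dg'(E')$ is an isomorphism of $H^n$ onto $dg'(E')^\perp$. Extend this isomorphism over $P$ by (F4), and add to it the component of $b$ along $dg'(E')$. The result $b'$ equals $b$ near $A$. The map
\[
\theta'(x,y)=\theta(x,y)+g'(x)-g(x)+\big(b'(x)-b(x)\big)y
\]
equals $\theta$ near $S$ and is admissible at the points of $P\times0$. So it is admissible on an open set $O\supset S\cup(P\times0)$.

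We now compress $P\times H^n$ into $O$. Choose a function $\epsilon:P\to(0,1]$ such that the tube $|y|\le\epsilon(x)$ lies in $O$, and let $S'$ be the union of $S$ with this tube. For $x\in P$ and a unit vector $u\in H^n$, put
\[
a(x,u)=\max\{t\geq0:(x,tu)\in S'\},\qquad c(x,u)=\inf\{t\ge0:(x,tu)\notin O\}.
\]
Then $a<c\le\infty$, the function $a$ is upper semicontinuous, and $c$ is lower semicontinuous. By (F1) there are smooth functions with $a<a'<c'<c$. Fix a function $\beta:\R\to(-\infty,1)$ with positive derivative and $\beta(t)=t$ for $t\le0$. For $t\geq 0$ define
\[
h(x,tu)=\Big(x,\ \Big[a'+(c'-a')\,\beta\Big(\frac{t-a'}{c'-a'}\Big)\Big]u\Big).
\]
The map $h$ is the identity on $S'$, so it is smooth at $y=0$. It is an open embedding into $O$. It preserves $x$, so $dh$ maps $E'\times H^n$ isomorphically onto itself. Hence $\theta'\circ h$ is the required map.\eop

\st{Lemma 6.} There is an admissible map $\theta:X\to H$.
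\pf We construct admissible maps $\theta_n$ on $D_n$ with $\theta_{n+1}=\theta_n$ on $K_n$. Lemma 5 with $P=X_1$ and $S=\emptyset$ gives $\theta_1$. Given $\theta_n$, let $S$ be the set of points of $D_{n+1}$ whose segment lies in $L_n$. By lemma 3, $L_n$ is closed in $L_{n+1}$ and hence in $X_{n+1}\times H^{n+1}$. So $S$ is closed and star-shaped there, $|y|\le1/2$ on it, and $K_n\subset S\subset D_n$. Lemma 5 now gives $\theta_{n+1}$. The $K_n$ increase and their interiors cover $X$. Therefore $\theta=\theta_n$ on $K_n$ defines an admissible map on $X$.\eop

\st{Lemma 7.} If $E=\ker d\pi$ for a submersion $\pi:X\to B$, then $\theta$ can be chosen so that $(\pi,\theta):X\to B\times H$ is an open embedding.
\pf Apply lemma 3 with $f$ the admissible map of lemma 6. The $X_n$ are then closed and increasing. All maps below commute with the projections to $B$. The vertical derivative of such a map is its derivative along the fibres.

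1) {\it Embedding one tube.} The map $(\pi,z)$ embeds $X_n$ onto a closed submanifold $Z_n\subset B\times H$. By (F4), choose isomorphisms $b(x):H^n\to dz(E_n)^\perp$ over $X_n$, and put
\[
\Theta_n(x,y)=\big(\pi(x),\ z(x)+b(x)y\big).
\]
By lemma 3a), $\pi(x,y)=\pi(x)$ on $D_n$, so $\pi|_{X_n}$ is a submersion with kernel $E_n$. Thus $\Theta_n$ is a local diffeomorphism at $y=0$. By (F3) it is an open embedding of a neighborhood of $X_n\times0$. The image contains a closed neighborhood of $Z_n$. Rescale $b$ by a small positive function, so that $\Theta_n$ embeds the set $|y|<1$ into this closed neighborhood. We restrict $\Theta_n$ to $D_n\cap\{|y|<1\}$. It equals $(\pi,z)$ on $X_n$, and by lemma 3b) it maps closed subsets of $L_n$ to closed subsets of $B\times H$.

2) {\it Matching near $X_n$.} The map $\gamma=\Theta_n\Theta_{n+1}^{-1}$ is defined near $Z_n$ and fixes $Z_n$ pointwise. Its vertical derivative $\Lambda$ along $Z_n$ is the identity on $dz(E_n)$, so it is block triangular for the splitting $dz(E_n)\oplus dz(E_n)^\perp$. Apply (F4) over $Z_n\times\R$ to the second diagonal block, and scale the off-diagonal block by $t$. This gives a smooth family of invertible operators $\Lambda_t$, each the identity on $dz(E_n)$, with $\Lambda_0=1$ and $\Lambda_1=\Lambda$. Let $\rho$ be the retraction $\Theta_n(x,y)\mapsto\Theta_n(x,0)$. Using the linear structure of the fibres $H$, put
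\[
\gamma_t(w)=(1-t)w+t\gamma(w)+\big[\Lambda_t-(1-t)-t\Lambda\big]_{\rho(w)}\big(w-\rho(w)\big).
\]
Then $\gamma_0$ is the identity and $\gamma_1=\gamma$. Each $\gamma_t$ fixes $Z_n$ and has vertical derivative $\Lambda_t$ there, because the bracket annihilates $dz(E_n)$.

By (F3), $(t,w)\mapsto(t,\gamma_t(w))$ is an open embedding near $[0,1]\times Z_n$. So the vertical vector field $\dot\gamma_t\circ\gamma_t^{-1}$ is defined near this set, and vanishes on it. Multiply it by a cutoff function with values in $[0,1]$, equal to one near $[0,1]\times Z_n$ and supported where the field has norm less than one. The new field is bounded on each fibre $H$, so its flow exists for $0\le t\le1$. Its time-one map $\Gamma$ is a diffeomorphism of $B\times H$ that equals $\gamma$ near $Z_n$. Hence
\begin{equation}
\Gamma\,\Theta_{n+1}=\Theta_n\quad\text{on a neighborhood $O\subset D_n$ of $X_n$.}\label{germ}
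\end{equation}

3) {\it Matching on $K_n$.} Choose a positive function $T$ on $X_n$ such that the tube $|y|\le e^{-T(x)}$ lies in $O$. Choose $\chi:X\to[0,1]$ equal to one on $K_n'$ and supported in $L_n$. The vector field $(0,-T\chi\,y)$ on $D_n$ extends by zero to $X$. Along a trajectory $x$ is constant and the speed is at most $T(x)$, since $|f_n|\le\sigma_n$ on $L_n$. So the field is complete. Its time-one map $R$ is a diffeomorphism of $X$ that is the identity outside $L_n$, and $R(K_n)\subset O$ by lemma 3c).

For $m=n,n+1$ the set $\Theta_m(L_n)$ is closed. Hence $R_m=\Theta_mR\,\Theta_m^{-1}$ extends by the identity to a diffeomorphism of $B\times H$. Put $G_n=R_n^{-1}\Gamma R_{n+1}$. On $K_n$, Eq.(\ref{germ}) gives
\[
G_n\Theta_{n+1}=R_n^{-1}\Gamma\,\Theta_{n+1}R=R_n^{-1}\Theta_nR=\Theta_n .
\]
Therefore the maps $G_1\cdots G_{n-1}\Theta_n$, restricted to $K_n$, fit together to a map $(\pi,\theta)$ on $X$. It is a local diffeomorphism because the interiors of the $K_n$ cover $X$. It is injective because any two points lie in a common $K_n$.\eop

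These lemmas give the main result.

\st{Theorem.} Let $C\subset M$ be defined by regular first class constraints, with $k=\infty$.
\begin{itemize}
\item[a)] There is a canonical system $(\Phi,\Omega)$ on a neighborhood $U$ of the whole of $C$. Every gauge invariant function on $C$ has an extension to $U$ that commutes with all $\Phi_a$ and $\Omega_a$.
\item[b)] Suppose the original constraints are irreducible, that is, $C=\phi^{-1}(0)$ for a map $\phi:M\to H$ which is a submersion along $C$. Then, for $U$ small enough, $\Phi=Q\phi$ with a smooth map $Q:U\to GL(H)$.
\item[c)] Suppose the gauge orbits are the fibres of a submersion $\pi$ of $C$ onto a manifold $B$, with reduced symplectic form $\omega_B$. Then the system can be chosen so that $\pi$ extends to $U$ and $(\pi,\Omega,\Phi)$ is a canonical transformation of $U$ onto an open subset of
\[
\big(B\times H\times H,\ \ \omega_B+\langle d\Omega\wedge d\Phi\rangle\big).
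\]
\end{itemize}
\pf a) Apply lemma 6 to $X=C$, and then lemma 1. Extend a gauge invariant function so that it is independent of $t$. It is then annihilated by the Hamiltonian vectors $(Y_a,0)$ and $(0,-a)$.

b) Near $C$ we have $\phi(x,t)=\big(\int_0^1(\partial_t\phi)(x,st)\,ds\big)\,t$. The operator in parentheses is invertible at $t=0$, and hence near $C$. Let $Q$ be its inverse.

c) Take $\theta$ from lemma 7. Then $(x,t)\mapsto(\pi(x),\theta(x),t)$ is an open embedding. It is canonical by Eq.(\ref{model}), since $\omega_C=\pi^*\omega_B$.\eop

For constraints linear in the momenta, no neighborhood has to be chosen.

\st{Corollary 1.} Let $M=T^*X$, and let the constraints be $p|_E=0$ for an integrable subbundle $E\subset TX$ of infinite rank. Then there is a canonical system on all of $M$. If $E=\ker d\pi$ for a submersion $\pi:X\to B$, the system can be chosen to be part of a canonical transformation of $M$ onto an open subset of $T^*B\times T^*H$.
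\pf Take $\theta$ from lemma 6. The fields $Y_a=(d_E\theta)^{-1}a$ commute, since $[Y_a,Y_b]$ lies in $E$ and is annihilated by $d\theta$. Hence $\Phi_a=p(Y_a)$ and $\Omega=\theta$ satisfy Eq.(\ref{can}). For the second assertion, take $\theta$ from lemma 7 and use the cotangent lift of $(\pi,\theta)$.\eop

Consider now Yang--Mills theory on a closed connected manifold of dimension $d$, with a compact connected semisimple structure group. Fix an integer $s>d/2+1$. Let $\A$ be the space of irreducible connections of Sobolev class $s$, and let $\G$ be the group of gauge transformations of class $s+1$, divided by the centre. Then $\A\to\A/\G$ is a smooth principal bundle of separable metrizable Hilbert manifolds \cite{Singer,MV}. We identify the Lie algebra of $\G$ with $H$. The phase space $T^*\A$ consists of pairs $(A,\mathcal E)$, with the electric field $\mathcal E$ in the dual Sobolev space. The Gauss law reads $\mathcal E(d_A\xi)=0$ for all $\xi\in H$. Lemma 7 and corollary 1 apply directly.

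\st{Corollary 2.} There is a smooth map $\theta:\A\to H$ which is injective on every gauge orbit, and whose Faddeev--Popov operator $\mathcal M_A\xi=d\theta_A(d_A\xi)$ is invertible at every $A\in\A$. The functions
\begin{equation}
\Phi_a=\mathcal E\big(d_A\mathcal M_A^{-1}a\big),\qquad\Omega_a=\langle\theta(A),a\rangle
\end{equation}
satisfy Eq.(\ref{can}) on all of $T^*\A$, and the $\Phi_a$ are an invertible recombination of the Gauss constraints. They are part of a canonical transformation of $T^*\A$ onto an open subset of $T^*(\A/\G)\times T^*H$.

\medskip
This is consistent with Singer's theorem \cite{Singer}. The gauge slices $\theta=c$ fill $\A$, and none of them has a Gribov horizon or a Gribov copy. Where the bundle has no global section, each single slice misses some orbits. So the Gribov ambiguity restricts the range of the canonical variables, but does not prevent their global existence.

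For finite sets of constraints the topology of the orbits does matter. Combining the above with the submersion theorem of Phillips gives one criterion for both cases.

\st{Corollary 3.} Let $C$ be defined by $k$ regular irreducible first class constraints, $1\le k\le\infty$, with $M$ finite dimensional if $k$ is finite. Suppose the gauge orbits are the fibres of a locally trivial bundle $C\to B$. Then a canonical system exists if and only if the orbits are not compact.
\pf For $k=\infty$ the orbits are never compact, and the theorem applies. Let $k$ be finite. An admissible map restricts to a local diffeomorphism from each orbit to $\R^k$, which is impossible for a compact orbit.

Conversely, let $L$ be a connected noncompact $k$-manifold. Phillips \cite{Phi} proved that the differential is a weak homotopy equivalence from the space of submersions $L\to\R^k$ to the space of fibrewise surjective bundle maps $TL\to T\R^k$. As $L$ runs over the orbits, these spaces form two bundles over $B$. The Hamiltonian vectors of the constraints trivialize $E$ and so give a section of the second bundle. Since $B$ is a CW complex, the first also has a section. This is a continuous map $C\to\R^k$ whose derivative along the orbits is continuous and invertible. Smoothing it by convolution in local trivializations, with small enough error in this derivative, gives an admissible map. Now use lemma 1.\eop

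The hypothesis $k=\infty$ in the theorem cannot be replaced by $k$ large, even if one gives up the functions $\Omega_a$. For $k\ge3$, take the cotangent bundle of $SU(2)\times U(1)^{k-3}$, with the left invariant momenta as constraints. The surface $C$ is the zero section. Equivalent abelian constraints near $C$ would give $k$ commuting, pointwise independent vector fields on this compact connected $k$-manifold. It would then be a torus, which it is not.

\section{Summary}
The global abelianization with conjugate gauge functions proposed in \cite{Loran} fails for some finite sets of constraints, but it holds for every regular infinite set on a Hilbert phase space. Around the entire constraint surface, the structure functions of Eq.(\ref{alg}) can be removed and a first class Hamiltonian can be made to commute identically with the constraints. If second class constraints are also present, the theorem applies on the symplectic submanifold they define, that is, with the Dirac bracket.

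The result has limits. It requires a smooth constraint surface and a strongly nondegenerate symplectic form. For constraints not linear in the momenta, we obtain a neighborhood of $C$ and not all of $M$. The new constraints are smooth functionals, but we do not claim that they are local in space, and their flows are in general incomplete. The statements are classical, and we draw no conclusion about anomalies in the quantum theory.

\end{document}
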